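\documentclass[pra,onecolumn,aps,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Exact Cooper pair polariton states of interacting fermions in a pumped cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mean-field theory predicts that cavity photons bind excited atoms to holes in a Fermi gas, and drive a BCS-BEC crossover as the excitation density grows. We obtain such a crossover from an exact many-body solution. We treat two-level fermions on a bipartite lattice, with unequal effective masses, a contact interaction of any strength and a quantized cavity mode. At one resonance frequency we find exact polariton eigenstates at arbitrary excitation number. With pumping, cavity loss and spontaneous emission included, we prove that every initial state with an even number of atoms converges to one pure BCS state. We find its momentum distribution, pair size and condensate density in closed form, in any dimension and at any filling. The pair size decreases analytically and strictly with the excitation density. With one atom per site it runs from infinity to zero. Throughout the crossover the gas does not fluoresce, and the cavity transmits as if it were empty.
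\end{abstract}

\maketitle

\section{Introduction}

Cold fermions allow the size of a Cooper pair to be tuned from the Bardeen-Cooper-Schrieffer (BCS) regime to a Bose-Einstein condensate (BEC) of molecules \cite{regal}. Interacting Fermi gases can now also be coupled strongly to an optical cavity \cite{roux,mivehvar}, so it is natural to ask whether light can control the pair size. A crossover of this kind has long been discussed for polaritons in semiconductors \cite{byrnes,kamide}.

Dodel \emph{et al.} \cite{dodel} proposed an atomic version. A photon promotes an atom out of a Fermi sea, and the excited atom and the hole form a ``Cooper pair polariton''. They predicted that the pairs tighten, and the momentum distribution flattens, as the excitation density is raised. Their prediction rests on a mean-field ansatz for a closed system, with most scattering processes discarded. Pumping and loss were treated separately, for up to three atoms, without the interaction and without the mass difference that gives the pairs their structure. Later work on polariton crossovers has added Gaussian fluctuations \cite{hu} and mass imbalance \cite{nguyen}, but remains approximate. Guo \emph{et al.} \cite{guo} recently found exact polariton eigenstates of an interacting lattice gas, which also form a closed sector under pumping and cavity loss. These require the two bands to match, and the excited atom and hole always share a site. A mass mismatch was treated perturbatively and numerically.

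Exact paired states are also known in open systems. Yang's $\eta$-paired eigenstate of the Hubbard model \cite{yang} can be prepared by engineered dissipation \cite{diehl,kraus}, and there are recent schemes for this and related states \cite{zhang,huang}. Closest to our setting, Nakagawa \emph{et al.} \cite{nakagawa} showed that Pauli blocking \cite{sandner} makes Yang's state immune to spontaneous emission. Their model has equal masses and no drive. It has many steady states and conserves the pair order, so a macroscopic condensate cannot grow from a state that lacks one. Two further ideas are related to our construction. Momentum-$\pi$ bond pairs accompany $\eta$ pairs in exact eigenstates of the Hirsch model \cite{mark}. Driven spins with opposite detunings form dark dimers \cite{stannigel}, which extend to condensates of hole pairs in double chains \cite{lingenfelter}.

In this paper we solve the pumped cavity-fermion system at one pump frequency, keeping the full contact interaction, the mass difference and the quantum nature of the photons. We obtain three results. (i) A BCS wavefunction whose pairs depend on the photon amplitude is an exact steady state, and it generates exact polariton eigenstates of the closed system. (ii) When the masses differ, this state attracts every initial state. (iii) The state undergoes a BCS-BEC crossover in the direction predicted in Ref.~\cite{dodel}, which we calculate exactly. We work on a lattice, as suggested in Ref.~\cite{dodel} for producing the mass difference. Our state is the one selected by the open cavity. It differs from the mean-field state of Ref.~\cite{dodel}, and we make no claim about the ground state of the closed system.

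\section{Formalism for lattice fermions in a pumped cavity}

\subsection{Theoretical model}

Let $b_x$ and $c_x$ annihilate a ground and an excited state atom on site $x$ of a lattice with $M$ sites, and let $a$ annihilate a cavity photon. We set $\hbar=1$ and write $b^\dagger Ac=\sum_{xy}A_{xy}b_x^\dagger c_y$ for a matrix $A$, and likewise for other bilinears. The Hamiltonian is
\begin{align}
H&=K+E_cN_c+U\sum_x n^b_xn^c_x+\omega a^\dagger a+g(aS^++a^\dagger S^-),\label{ham}\\
K&=b^\dagger Tb+c^\dagger T'c,\qquad S^-=(S^+)^\dagger=\sum_xL_x,\qquad L_x=b_x^\dagger c_x .\nonumber
\end{align}
Here $n_x^b$ and $n_x^c$ are occupation numbers, $N_c=\sum_xn_x^c$, and $g\neq0$ is real. This is the single-mode Hamiltonian of Ref.~\cite{dodel} with lattice dispersions, $V_{bc}=U/M$ and no recoil along the lattice. The interaction $U$ may have either sign. The atom number $N$ and the excitation number $n_{\rm ex}=a^\dagger a+N_c$ commute with $H$.

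We make two assumptions.
\begin{enumerate}
\item[(a)] The lattice is connected and bipartite, with sublattice signs $s_x=\pm1$. The hopping matrices $T,T'$ are real and symmetric, are nonzero only on bonds, and commute.
\item[(b)] The masses differ: $T_{xy}^2\neq T_{xy}'^2$ on every bond.
\end{enumerate}
Both hold on a hypercubic lattice with hoppings $t,t'$ such that $|t|\neq|t'|$. The effective masses then obey $m/m'=t'/t$. We write $D=T'-T$.

The cavity is pumped with amplitude $\xi\neq0$ at frequency $\gamma$ and loses photons at rate $\kappa>0$. The atoms decay spontaneously at rate $\Gamma$ without changing site or band, as in Refs.~\cite{sandner,nakagawa}. In the frame of the pump,
\begin{align}
\frac{d\rho}{dt}=-i[H-\gamma n_{\rm ex}+\xi(a+a^\dagger),\rho]+\kappa{\cal D}[a]\rho+\Gamma\sum_x{\cal D}[L_x]\rho,
\label{master}
\end{align}
where ${\cal D}[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. We substitute $a=\lambda+\tilde a$, with
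\begin{align}
\lambda=-\frac{\xi}{\omega-\gamma-i\kappa/2},\qquad \Omega=g\lambda .
\label{lambda}
\end{align}
This replaces ${\cal D}[a]$ by ${\cal D}[\tilde a]$, and the Hamiltonian in (\ref{master}) by
\begin{align}
H'=K+\Omega S^++\Omega^*S^--UP+\theta N_c+(\omega-\gamma)\tilde a^\dagger\tilde a+g(\tilde aS^++\tilde a^\dagger S^-).
\label{hprime}
\end{align}
The operator $P=\sum_xL_x^\dagger L_x=\sum_xn_x^c(1-n_x^b)$ counts excited atoms that are alone on their site, and $\theta=E_c+U-\gamma$. No approximation has been made.

\subsection{Exact BCS wavefunction}

Define the pair creation operator
\begin{align}
Q^\dagger=\Omega\,\eta^\dagger-B^\dagger,\qquad
\eta^\dagger=\sum_xs_xc_x^\dagger b_x^\dagger,\qquad
B^\dagger=\frac12\sum_{xy}D_{xy}s_y\,b_x^\dagger b_y^\dagger .
\label{pair}
\end{align}
It superposes Yang's on-site pair with a pair of ground state atoms on a bond. Let $s$ be the diagonal matrix of the $s_x$. It anticommutes with $T$ and $T'$, so that
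\begin{align}
[K,\eta^\dagger]&=c^\dagger(T's+sT)b^\dagger=c^\dagger Ds\,b^\dagger, &
[S^+,\eta^\dagger]&=0,\nonumber\\
[K,B^\dagger]&=\tfrac12b^\dagger[T,D]s\,b^\dagger=0, &
[S^+,B^\dagger]&=c^\dagger Ds\,b^\dagger .
\end{align}
The two nonzero terms cancel in $Q^\dagger$. Also $[L_x,\eta^\dagger]=s_xb_x^\dagger b_x^\dagger=0$ and $[L_x,B^\dagger]=0$. Hence $Q^\dagger$ commutes with $K+\Omega S^+$ and with every $L_x$. For $N=2n\le2M$ atoms, the state
\begin{align}
|\Phi\rangle=(Q^\dagger)^n|0\rangle
\qquad\text{obeys}\qquad
(K+\Omega S^+)|\Phi\rangle=0,\quad L_x|\Phi\rangle=0 .
\label{dark}
\end{align}
It is nonzero, because its component with $N_c=n$ is $\Omega^n(\eta^\dagger)^n|0\rangle$.

Equation (\ref{dark}) implies $S^-|\Phi\rangle=P|\Phi\rangle=0$. Now tune the pump to
\begin{align}
\gamma=E_c+U,
\label{resonance}
\end{align}
so that $\theta=0$, and let $|\lambda\rangle$ be the coherent state annihilated by $\tilde a$. Then $H'$, $\tilde a$ and all $L_x$ annihilate
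\begin{align}
|\Psi\rangle=|\lambda\rangle\otimes|\Phi\rangle/\|\Phi\| ,
\label{steady}
\end{align}
which is therefore an exact steady state of (\ref{master}). This needs only assumption (a), and holds also for $\Gamma=0$.

The mechanism is as follows. Every excited atom in $|\Phi\rangle$ shares its site with a ground state atom. It therefore cannot decay, and its interaction energy is always $U$. A lone excited atom could be created either by hopping out of an on-site pair or by absorption on a bond pair. The two amplitudes cancel.

The construction also applies to the closed system. If $\omega=E_c+U$, then $H-\omega n_{\rm ex}$ annihilates $e^{\lambda a^\dagger}(g\lambda\eta^\dagger-B^\dagger)^n|0\rangle$ for every $\lambda$. The coefficient of $\lambda^j$ is
\begin{align}
|\Psi_j\rangle=\sum_{i=0}^{\min(j,n)}\binom ni\frac{(a^\dagger)^{j-i}}{(j-i)!}(g\eta^\dagger)^i(-B^\dagger)^{n-i}|0\rangle .
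\label{tower}
\end{align}
Whenever it is nonzero, in particular for all $j\ge n$, this is an exact eigenstate of (\ref{ham}) with $n_{\rm ex}=j$ and energy $j\omega$.

\subsection{Convergence to the BCS state}

A dark state need not be reached by the dynamics. Our main result is that this one always is.

\medskip
\noindent\textbf{Theorem.} \emph{Assume (a), (b), $\Gamma>0$ and the resonance (\ref{resonance}). Then every initial state of the cavity and an even number $N$ of atoms evolves under (\ref{master}) to $|\Psi\rangle\langle\Psi|$, with convergence in trace norm as $t\to\infty$.}
\medskip

The proof is given in Appendix \ref{app:unique}. It holds for every lattice size, interaction and pump strength, and uses no cutoff on the photon number. The mass difference is essential. For $T'=T$, the operator $\eta^\dagger\eta$ commutes with $H'$ and with all jump operators, and each of its eigenspaces evolves separately. The same happens for $T'=-T$, with the signs $s_x$ removed from $\eta$. Unequal masses, which spoil the exact states of Refs.~\cite{guo,nakagawa}, are here what make the condensate form.

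\section{Solutions in limiting cases}

\subsection{Low excitation limit}

Take one atom per site and suppose that $D$ is invertible, as on a ring with $M=2\bmod4$. Then $(B^\dagger)^n|0\rangle$ is a nonzero multiple of the filled band $|F\rangle=\prod_xb_x^\dagger|0\rangle$, which plays the part of the Fermi sea. The states (\ref{tower}) now exist for all $j\geq0$, with $|\Psi_0\rangle\propto|F\rangle$. Using $[c^\dagger D^{-1}b,B^\dagger]=\eta^\dagger$, the first excitation is
\begin{align}
|\Psi_1\rangle\propto\big(a^\dagger-g\,c^\dagger D^{-1}b\big)|F\rangle
=\Big(a^\dagger-g\sum_{\bm k}\frac{c^\dagger_{\bm k}b_{\bm k}}{\delta_{\bm k}}\Big)|F\rangle .
\label{onepolariton}
\end{align}
The second form holds on a periodic lattice, where $\delta_{\bm k}=\epsilon'_{\bm k}-\epsilon_{\bm k}$ is the difference of the two dispersions. This is a Cooper pair polariton in the sense of Ref.~\cite{dodel}: a photon superposed with a loosely bound excited atom and hole. The pair wavefunction $1/\delta_{\bm k}$ is concentrated near the surface $\delta_{\bm k}=0$. Its on-site amplitude vanishes, so the pair cannot recombine. The states $|\Psi_j\rangle$ continue this polariton to finite density.

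\subsection{High excitation limit}

For $|\Omega|\to\infty$ we have $Q^\dagger/\Omega\to\eta^\dagger$, and the atoms approach Yang's state $(\eta^\dagger)^n|0\rangle$. This is a condensate of on-site molecules, each made of one ground and one excited state atom. Half of the atoms are excited and the momentum distribution is flat, as in the mean-field theory. However, the atoms are paired with each other, whereas in the mean-field state each is in an independent superposition.

\section{Exact evaluation at intermediate excitations}

\subsection{BCS equations}

We now take a periodic hypercubic lattice of any dimension with even side lengths, so that
\begin{align}
\delta_{\bm k}=-2\tau\sum_j\cos k_j,\qquad\tau=t'-t\neq0 .
\end{align}
We choose phases so that $\Omega>0$. Let $\bar{\bm k}=(\pi,\dots,\pi)-\bm k$, for which $\delta_{\bar{\bm k}}=-\delta_{\bm k}$. The dressed atoms are created by
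\begin{align}
d^\dagger_{\bm k}=u_{\bm k}b^\dagger_{\bm k}-v_{\bm k}c^\dagger_{\bm k},\qquad
f^\dagger_{\bm k}=v_{\bm k}b^\dagger_{\bm k}+u_{\bm k}c^\dagger_{\bm k},
\label{dressed}
\end{align}
where $u_{\bm k}^2=1-v_{\bm k}^2=\frac12(1+\delta_{\bm k}/2E_{\bm k})$, $u_{\bm k},v_{\bm k}>0$ and $E_{\bm k}=(\delta_{\bm k}^2/4+\Omega^2)^{1/2}$. In Appendix \ref{app:bcs} we show that $|\Phi\rangle$ is proportional to the $N$-atom component of the BCS wavefunction
\begin{align}
\prod_{\bm k}\Big(\sqrt{1-w_{\bm k}}-\sqrt{w_{\bm k}}\,d^\dagger_{\bm k}f^\dagger_{\bar{\bm k}}\Big)|0\rangle,\qquad
w_{\bm k}=\frac{p\,u_{\bm k}^2}{p\,u_{\bm k}^2+(1-p)v_{\bm k}^2},
\label{bcs}
\end{align}
for any $0<p<1$. We fix $p$ by the atom number and define
\begin{align}
\Delta=\frac{\Omega}{\sqrt{p(1-p)}},\qquad
I(\Delta)=\int_{\bm k}\frac{\Delta^2}{\delta_{\bm k}^2+\Delta^2},
\end{align}
where $\int_{\bm k}$ is the average over the Brillouin zone. Let $|\Phi_n\rangle$ be the normalized state with $n$ pairs. In the limit $M\to\infty$, at fixed $\Omega$ and filling $\nu=N/M\in(0,2)$, we find (see Appendix \ref{app:bcs})
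\begin{align}
\langle c^\dagger_{\bm k}c_{\bm k}\rangle&=\frac{p\Delta^2}{\delta_{\bm k}^2+\Delta^2},&
\langle b_{\bm k}b^\dagger_{\bm k}\rangle&=\frac{(1-p)\Delta^2}{\delta_{\bm k}^2+\Delta^2},\label{dist}\\
\langle c^\dagger_{\bm k}b_{\bm k}\rangle&=-\frac{\Omega\,\delta_{\bm k}}{\delta_{\bm k}^2+\Delta^2},&
F_{\bm k}\equiv\langle\Phi_{n-1}|b_{\bar{\bm k}}c_{\bm k}|\Phi_n\rangle&=\frac{\Omega\Delta}{\delta_{\bm k}^2+\Delta^2}.\label{amps}
\end{align}
These are the distributions of excited atoms and of holes, the atom-hole amplitude, and the atom-atom pair amplitude. None of them depends on $U$ at given $\Omega$.

Summing (\ref{dist}) gives $\nu=1+(2p-1)I(\Delta)$. Eliminating $p$ yields the exact counterpart of the gap equation,
\begin{align}
4g^2|\lambda|^2=\Delta^2\left[1-\frac{(1-\nu)^2}{I(\Delta)^2}\right].
\label{gap}
\end{align}
The function $I$ is analytic for $\Delta>0$ and rises from $0$ to $1$ with positive derivative. Define $\Delta_0$ by $I(\Delta_0)=|1-\nu|$. For $\Delta>\Delta_0$ the right side of (\ref{gap}) rises from $0$ to $\infty$, also with positive derivative. Thus (\ref{gap}) has exactly one solution, which is analytic and strictly increasing in the photon number $|\lambda|^2$.

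Both amplitudes in (\ref{amps}) decay exponentially in real space. Their decay length $\ell$ along a lattice axis is the pair size. Together with the density of excited atoms and the condensate density, it is given by
\begin{align}
\sinh\frac1\ell=\frac{\Delta}{2|\tau|},\qquad
\frac{\langle N_c\rangle}{M}=\frac{I(\Delta)+\nu-1}{2},\qquad
\frac{\langle\eta^\dagger\eta\rangle}{M^2}=\frac{I(\Delta)^2-(1-\nu)^2}{4}.
\label{crossover}
\end{align}
This establishes the crossover. As the pump is increased, $\langle n_{\rm ex}\rangle$ rises strictly and $\ell$ falls strictly to zero, with no singularity on the way. There is off-diagonal long-range order for every $\Omega>0$, even in one dimension. It grows monotonically from zero to Yang's value $\nu(2-\nu)/4$.

The formulas are simplest at $\nu=1$, where $p=1/2$ and
\begin{align}
\Delta=2|g\lambda|,\qquad
w_{\bm k}=\frac12\Bigg(1+\frac{\delta_{\bm k}}{\sqrt{\delta_{\bm k}^2+\Delta^2}}\Bigg),\qquad
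\ell=\frac{1}{{\rm arsinh}(|g\lambda/\tau|)} .
\end{align}
The pair occupation is the familiar BCS smeared step. For weak pumping, the excited atoms and holes lie in a shell of energy width $\Delta$, and the pair size $\ell\simeq|\tau/g\lambda|$ diverges. For strong pumping, $\langle c^\dagger_{\bm k}c_{\bm k}\rangle\to1/2$ at all momenta. For $\nu\neq1$ the crossover starts from the finite pair size set by $\Delta_0$. In one dimension $I=\Delta/(\Delta^2+4\tau^2)^{1/2}$, and (\ref{gap}) is solved at every filling by
\begin{align}
\Delta^2=\frac{4g^2|\lambda|^2+4\tau^2(1-\nu)^2}{\nu(2-\nu)} .
\end{align}

\subsection{Cavity spectrum}

At the frequency (\ref{resonance}), the steady-state field is the coherent state (\ref{lambda}) of an empty cavity, and the fluorescence rate $\Gamma\langle P\rangle$ is zero. Transparency of this kind is known for singlet states of spins \cite{ganesh}. Here it holds at any pump power and any interaction strength, and it is reached from any initial state. It is missed by the Tavis-Cummings spectrum of Ref.~\cite{dodel}, which assumes that the interaction and mass difference can be dropped.

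The converse also holds (see Appendix \ref{app:converse}). Under (a) and (b), and for $0<N<2M$, a steady state with finite photon number and $\langle P\rangle=0$ exists only if $N$ is even and $\gamma=E_c+U$. The dark resonance is therefore unique. Its position gives $U$, with no shift from the density or the light intensity.

\section{Experimental implementation}

The ingredients are a state-dependent optical lattice, a cavity, and decay that keeps an atom on its site. The clock states of alkaline-earth-like atoms, with an induced decay of the upper state, have been proposed for the last of these \cite{sandner,nakagawa}. Moving the lattice away from the magic wavelength makes $t'\neq t$. The cavity phase is the same on all sites of a planar lattice normal to the cavity axis. A phase that alternates in sign along a lattice axis only reverses $t'$ on that axis, and the theorem still applies. Collective emission and dipole exchange terms $L_x^\dagger L_y$ annihilate $|\Psi\rangle$, so they leave it stationary. No initial cooling within the band is needed. The signatures are the extinction of the fluorescence and the line shape (\ref{dist}), whose width in time-of-flight images gives $\Delta$.

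Our model omits decay into higher bands, dephasing and inelastic collisions, which will limit the lifetime of the state. We have also not bounded the time needed to reach it. The long-time limit is taken before $M\to\infty$, and we expect relaxation to be slow in large lattices, as it is in the undriven model \cite{nakagawa}.

\section{Summary and conclusions}

We have found exact Cooper pair polariton states of an interacting lattice Fermi gas with unequal masses, at arbitrary excitation density. With pumping and dissipation, the corresponding BCS state is the unique steady state and attracts all initial states. Its pairs shrink monotonically as the excitation density grows, according to (\ref{gap}) and (\ref{crossover}). A photon-controlled BCS-BEC crossover, previously predicted in mean-field theory, thus occurs exactly and at every interaction strength in an open cavity. The solution requires a bipartite lattice, an even atom number and a resonant pump. The relaxation rate and the steady state away from resonance remain open.

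\appendix

\section{BCS correlation functions}
\label{app:bcs}

In momentum space, $\eta^\dagger=\sum_{\bm k}c^\dagger_{\bm k}b^\dagger_{\bar{\bm k}}$ and $B^\dagger=\frac12\sum_{\bm k}\delta_{\bm k}b^\dagger_{\bm k}b^\dagger_{\bar{\bm k}}$. Put $A^\dagger_{\bm k}=-d^\dagger_{\bm k}f^\dagger_{\bar{\bm k}}$. Substituting (\ref{dressed}), and using $u_{\bar{\bm k}}=v_{\bm k}$, $2E_{\bm k}u_{\bm k}v_{\bm k}=\Omega$ and $2E_{\bm k}(u_{\bm k}^4-v_{\bm k}^4)=\delta_{\bm k}$, gives
\begin{align}
Q^\dagger=\sum_{\bm k}2E_{\bm k}u_{\bm k}^2A^\dagger_{\bm k}=\Omega\sum_{\bm k}\frac{u_{\bm k}}{v_{\bm k}}A^\dagger_{\bm k}.
\end{align}
The $A^\dagger_{\bm k}$ act on disjoint pairs of modes, so they commute and square to zero. Since $w_{\bm k}/(1-w_{\bm k})\propto u_{\bm k}^2/v_{\bm k}^2$, this proves (\ref{bcs}).

In $|\Phi_n\rangle$ the pair occupations are thus independent Bernoulli variables with means $w_{\bm k}$, conditioned to have sum $n$. Let $\pi(j)$ be the unconditioned probability that the sum is $j$. Let $\pi_{\bm k}$ and $\pi_{\bm k\bm k'}$ be the same with the indicated variables omitted. With $y_{\bm k}=\sqrt{w_{\bm k}(1-w_{\bm k})}$ and $\bm k\neq\bm k'$,
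\begin{align}
\langle A^\dagger_{\bm k}A_{\bm k}\rangle=w_{\bm k}\frac{\pi_{\bm k}(n-1)}{\pi(n)},\quad
\langle A^\dagger_{\bm k}A_{\bm k'}\rangle=y_{\bm k}y_{\bm k'}\frac{\pi_{\bm k\bm k'}(n-1)}{\pi(n)},\quad
\langle\Phi_{n-1}|A_{\bm k}|\Phi_n\rangle=\frac{y_{\bm k}\,\pi_{\bm k}(n-1)}{\sqrt{\pi(n)\pi(n-1)}} .
\label{ratios}
\end{align}
Choose the unique $p$ with $\sum_{\bm k}w_{\bm k}=n$. For $\Omega>0$ and $0<\nu<2$ the $w_{\bm k}$ stay away from $0$ and $1$, so the variance of the sum is of order $M$. We use the local limit theorem \cite{pitman}: a sum of independent Bernoulli variables with mean $\mu$ and variance $\varsigma^2$ obeys
\begin{align}
\big|\varsigma\,\pi(j)-(2\pi)^{-1/2}e^{-(j-\mu)^2/2\varsigma^2}\big|\le{\rm const}/\varsigma
\end{align}
for all $j$, with a universal constant. All ratios of probabilities in (\ref{ratios}) therefore tend to one, uniformly in the momenta.

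Hence $\langle d^\dagger_{\bm k}d_{\bm k}\rangle\to w_{\bm k}$ and $\langle f^\dagger_{\bm k}f_{\bm k}\rangle\to w_{\bar{\bm k}}$, while $\langle d^\dagger_{\bm k}f_{\bm k}\rangle=0$. Moreover,
\begin{align}
b_{\bar{\bm k}}c_{\bm k}=u_{\bm k}v_{\bm k}(A_{\bm k}+A_{\bar{\bm k}})+u_{\bm k}^2f_{\bar{\bm k}}f_{\bm k}-v_{\bm k}^2d_{\bar{\bm k}}d_{\bm k}.
\end{align}
The last two terms break the pairs $\bm k$ and $\bar{\bm k}$. They do not contribute to $F_{\bm k}$. They give orthogonal states for different sets $\{\bm k,\bar{\bm k}\}$, and so contribute only $O(M)$ to $\langle\eta^\dagger\eta\rangle$. In the limit,
\begin{align}
\langle c^\dagger_{\bm k}c_{\bm k}\rangle&=v_{\bm k}^2w_{\bm k}+u_{\bm k}^2w_{\bar{\bm k}},&
\langle b^\dagger_{\bm k}b_{\bm k}\rangle&=u_{\bm k}^2w_{\bm k}+v_{\bm k}^2w_{\bar{\bm k}},\nonumber\\
\langle c^\dagger_{\bm k}b_{\bm k}\rangle&=u_{\bm k}v_{\bm k}(w_{\bar{\bm k}}-w_{\bm k}),&
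F_{\bm k}&=u_{\bm k}v_{\bm k}(y_{\bm k}+y_{\bar{\bm k}}),
\end{align}
and $\langle\eta^\dagger\eta\rangle/M^2=(\int_{\bm k}F_{\bm k})^2$. The product of the denominators of $w_{\bm k}$ and $w_{\bar{\bm k}}$ is $p(1-p)(\delta_{\bm k}^2+\Delta^2)/4E_{\bm k}^2$. Placing each expression over this denominator gives (\ref{dist}) and (\ref{amps}). It follows that $\langle N_c\rangle/M=pI$ and $\langle\eta^\dagger\eta\rangle/M^2=p(1-p)I^2$. With $(2p-1)I=\nu-1$ these take the form (\ref{crossover}).

Finally, define $1/\ell$ as the supremum of the $\alpha$ for which the Fourier coefficients of an amplitude are absolutely summable with weight $e^{\alpha|r_1|}$. This is the half-width of its strip of analyticity in $k_1$, with the other momenta real. Both amplitudes in (\ref{amps}) are singular exactly at $\delta_{\bm k}=\pm i\Delta$. We have $|{\rm Im}\,\delta_{\bm k}|\le2|\tau|\sinh|{\rm Im}\,k_1|$, with equality and ${\rm Re}\,\delta_{\bm k}=0$ when all ${\rm Re}\,k_j=\pi/2$. This gives $\sinh(1/\ell)=\Delta/2|\tau|$.

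\section{Convergence to the steady state}
\label{app:unique}

We follow the general strategy of Ref.~\cite{kraus}, which is to rule out invariant subspaces orthogonal to the dark state. Let $V$ be the space of $N=2n$ atoms. Define $\sigma_x=n_x^c-n_x^b$ and, on each bond,
\begin{align}
R_{xy}=b_x^\dagger c_y-b_y^\dagger c_x,\qquad C_{xy}=b_x^\dagger c_y+b_y^\dagger c_x .
\end{align}

\subsection{Invariant subspaces of the atoms}

\noindent\textbf{Lemma.} \emph{Let $W\neq\{0\}$ be a subspace of $V$ that is invariant under all $\sigma_x$, $L_x$, $L_x^\dagger$, $R_{xy}$ and $[C_{xy},P]$. Then $W$ contains $(\eta^\dagger)^n|0\rangle$.}
\medskip

\emph{Proof.} Label the states of a site by $0,b,c,2$, and call $b$ and $c$ single. The projectors onto $b$, $c$ and $\{0,2\}$ are polynomials in $\sigma_x$, so they preserve $W$. A single $b$ is turned into $c$ by $L_x^\dagger$. We use two further moves on a bond $(x,y)$.

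First, $R_{xy}$ maps $(0,c)\to\pm(b,0)$ and $(2,c)\to\pm(b,2)$. This moves a single atom to a neighboring site that is not single, and it is injective on such states.

Second, on $(c,c)$ the operator $C_{xy}$ lowers $P$ by two, so $[C_{xy},P]$ acts as $2C_{xy}$. Combining it with $R_{xy}$, each of the maps $(c,c)\to(2,0)$ and $(c,c)\to(0,2)$ preserves $W$ separately. Both are injective.

Take a nonzero vector of $W$ with definite values of all $\sigma_x$. It has an even number of single sites. Bring the two closest together by the first move, and merge them by the second. Repeating this shows that $W_0=W\cap V_0\neq\{0\}$, where $V_0$ is the space with no single sites.

We view $V_0$ as a space of qubits, with $|1\rangle_x=s_xc_x^\dagger b_x^\dagger|0\rangle$. Then $(\eta^\dagger)^n|0\rangle$ is the permutation symmetric state with $n$ ones. On $V_0$,
\begin{align}
R_{xy}=s_y\,b_x^\dagger b_y^\dagger|0\rangle\big(\langle01|-\langle10|\big).
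\label{ronqubits}
\end{align}
Follow this by $L_x^\dagger L_y^\dagger$ and by either merging map. We find that $W_0$ is invariant under $O_{xy}=|01\rangle(\langle01|-\langle10|)$ and under $|10\rangle(\langle01|-\langle10|)$. Their difference is the identity minus the swap of $x$ and $y$. Since the lattice is connected, $W_0$ is invariant under all permutations of the sites, and hence under $O_{xy}$ for all $x\neq y$.

If $v\in W_0$ is not symmetric, then some $O_{xy}v=|01\rangle\otimes v'$ is nonzero. Repeat this on the remaining sites until the remaining factor is symmetric. We obtain a nonzero vector $|01\rangle^{\otimes j}\otimes v''\in W_0$, where $v''$ is symmetric and has a definite number of ones. Its nonzero coefficients are all equal. Its symmetrization is therefore a nonzero multiple of $(\eta^\dagger)^n|0\rangle$. $\square$

\subsection{States connected to the dark state}

Represent $\tilde a^\dagger=z$ and $\tilde a=\partial_z$. Vectors with finitely many displaced photons then form the space $V[z]$ of $V$-valued polynomials, and $|\Psi\rangle$ is proportional to the constant $\Phi$. At $\theta=0$, the adjoint of the no-jump Hamiltonian is
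\begin{align}
G=H'+\tfrac i2(\kappa\tilde a^\dagger\tilde a+\Gamma P)=K+\beta S^-+\Omega S^+-\tilde UP+(\tilde\omega z+gS^+)\partial_z .
\end{align}
Here $\beta=\Omega^*+gz$, $\tilde U=U-i\Gamma/2\neq0$ and $\tilde\omega=\omega-\gamma+i\kappa/2\neq0$. Let ${\cal M}$ be the smallest subspace that contains $\Phi$ and is invariant under $z$, all $L_x^\dagger$, and $G$. We show that
\begin{align}
{\cal M}=V[z].
\label{cyclic}
\end{align}

\emph{Step 1: removing the mass difference.} Let ${\cal O}$ be the rational functions of $z$ that are regular at $z=0$. For $h\in{\cal O}$,
\begin{align}
[G,h]=h'(z)(\tilde\omega z+gS^+).
\label{leibniz}
\end{align}
Since $z$ and $S^+$ preserve ${\cal M}$, the space ${\cal OM}$ of linear combinations with coefficients in ${\cal O}$ is invariant under $G$. Put
\begin{align}
J=c^\dagger Db,\qquad Y(z)=e^{-J/2\beta},\qquad {\cal N}=Y{\cal OM}.
\end{align}
The operator $J$ is nilpotent and $\beta(0)\neq0$, so $Y^{\pm1}$ have entries in ${\cal O}$. They commute with $L_x^\dagger$. Thus ${\cal N}$ is invariant under ${\cal O}$, $L_x^\dagger$ and $\tilde G=YGY^{-1}$.

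We have $[J,K]=-c^\dagger D^2b$, $[J,S^-]=c^\dagger Dc-b^\dagger Db$ and $[J,[J,S^-]]=-2c^\dagger D^2b$. Also $Y\partial_zY^{-1}=\partial_z-gJ/2\beta^2$. It follows that $\tilde G=\beta S^-+\sum_{j\ge0}G_j$, where $G_j$ raises $N_c$ by $j$, and
\begin{align}
G_1=c^\dagger\Big(\Omega+\frac{D^2}{4\beta}\Big)b+gS^+\partial_z+\frac{\tilde U}{2\beta}[J,P]-\frac{g\tilde\omega z}{2\beta^2}J .
\label{gone}
\end{align}

\emph{Step 2: extracting local operators.} Direct calculation gives
\begin{align}
[L_x^\dagger,G]&=\beta\sigma_x+\sum_y(T_{xy}c_x^\dagger b_y-T'_{xy}c_y^\dagger b_x)+\tilde UL_x^\dagger,\nonumber\\
Y\sigma_xY^{-1}&=\sigma_x+\frac1{2\beta}\sum_yD_{xy}C_{xy}^\dagger .
\end{align}
With $\bar T=(T+T')/2$, these combine into
\begin{align}
[L_x^\dagger,\tilde G]=\beta Z_x+\tilde UL_x^\dagger,\qquad
Z_x=\sigma_x-\frac1\beta\sum_y\bar T_{xy}R_{xy}^\dagger .
\label{zx}
\end{align}
So $Z_x$ preserves ${\cal N}$. The $R^\dagger_{xy}=-R^\dagger_{yx}$ commute with one another, and $[\sigma_x,R_{xy}^\dagger]=R_{xy}^\dagger$. On a bond this gives
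\begin{align}
[Z_x,Z_y]=\frac{2\bar T_{xy}}{\beta}R_{xy}^\dagger .
\label{zz}
\end{align}
By (b), $\bar T_{xy}\neq0$. Hence every $R_{xy}^\dagger$ preserves ${\cal N}$, and by (\ref{zx}) so does every $\sigma_x$.

Using the spectral projectors of the $\sigma_x$, any part of $\tilde G$ that changes the $\sigma$'s by specified amounts also preserves ${\cal N}$. The part that only lowers $\sigma_x$ by two is $\beta L_x$. The part that only raises $\sigma_x$ and $\sigma_y$ by one each, on a bond, comes from (\ref{gone}). Because the lattice is bipartite, $(D^2)_{xy}=0$, and this part is
\begin{align}
D_{xy}\Big(\frac{\tilde U}{2\beta}[C_{xy}^\dagger,P]-\frac{g\tilde\omega z}{2\beta^2}C_{xy}^\dagger\Big).
\end{align}
It contains no derivative, and $D_{xy}\neq0$ by (b).

\emph{Step 3: the values at $z=0$.} Let ${\cal F}=\{v(0):v\in{\cal N}\}\subset V$. By Step 2, ${\cal F}$ is invariant under $\sigma_x$, $L_x$, $L_x^\dagger$, $R_{xy}^\dagger$ and $[C_{xy}^\dagger,P]$. Its orthogonal complement is therefore invariant under all the operators in the Lemma. From $[J^\dagger,\eta^\dagger]=2B^\dagger$ and $[J^\dagger,B^\dagger]=0$ we obtain
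\begin{align}
Y(0)^\dagger(\eta^\dagger)^n|0\rangle=\Omega^{-n}|\Phi\rangle .
\label{similar}
\end{align}
Hence $Y(0)\Phi\in{\cal F}$ is not orthogonal to $(\eta^\dagger)^n|0\rangle$. The Lemma forces ${\cal F}^\perp=\{0\}$. As $Y(0)$ is invertible, the values at $z=0$ of the elements of ${\cal M}$ span $V$.

\emph{Step 4: all photon numbers.} Choose $r=\dim V$ elements of ${\cal M}$ whose values at $z=0$ form a basis. By Cramer's rule, their determinant belongs to the ideal of polynomials $h$ with $hV[z]\subset{\cal M}$. The generator $h_0$ of this ideal divides the determinant, so $h_0(0)\neq0$. By (\ref{leibniz}), $h_0'(\tilde\omega z+gS^+)V[z]\subset{\cal M}$. Since $S^+$ is nilpotent and $\tilde\omega\neq0$, we have $(\tilde\omega z+gS^+)V[z]\supset z^rV[z]$. Thus $h_0$ divides $z^rh_0'$, and so divides $h_0'$. Then $h_0$ is a nonzero constant, which proves (\ref{cyclic}).

\subsection{Long-time limit}

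The displaced photon number obeys
\begin{align}
\frac{d}{dt}\langle\tilde a^\dagger\tilde a\rangle=-\kappa\langle\tilde a^\dagger\tilde a\rangle+ig\langle\tilde aS^+-\tilde a^\dagger S^-\rangle
\le-\kappa\langle\tilde a^\dagger\tilde a\rangle+2|g|M\langle\tilde a^\dagger\tilde a\rangle^{1/2}.
\label{photons}
\end{align}
If it is finite initially, it stays bounded. The evolution ${\cal T}_t$ then conserves the trace, and the trajectory lies in a set that is compact in trace norm. Such initial states are dense and ${\cal T}_t$ is a contraction, so it suffices to treat them.

Write $f(\rho)=\langle\Psi|\rho|\Psi\rangle$. We claim that every nonzero $\rho\ge0$ has $f({\cal T}_t\rho)>0$ for some $t$. It is enough to consider $\rho=|\phi\rangle\langle\phi|$. The quantum jump expansion writes $f({\cal T}_t\rho)$ as a sum, with positive weights, of time integrals of
\begin{align}
\big|\langle\phi|e^{iGt_0}X_1e^{iGt_1}\cdots X_je^{iGt_j}|\Psi\rangle\big|^2,\qquad X_i\in\{\tilde a^\dagger,L_x^\dagger\}.
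\end{align}
The generator $iG$ is the damped oscillator $i\tilde\omega\tilde a^\dagger\tilde a$ plus terms at most linear in $\tilde a,\tilde a^\dagger$. Its semigroup preserves the vectors with all photon number moments finite, and is smooth in time on them. If the claim fails, all these amplitudes vanish identically. Differentiating at $t_i=0$ then shows that $\phi$ is orthogonal to ${\cal M}$. By (\ref{cyclic}), $\phi=0$, a contradiction.

Let $\Pi=1-|\Psi\rangle\langle\Psi|$. Since $G$, $G^\dagger$, $\tilde a$ and $L_x$ all annihilate $|\Psi\rangle$, coherences between $|\Psi\rangle$ and its complement never contribute to $f$. Thus
\begin{align}
f({\cal T}_t\rho)=f(\rho)+f({\cal T}_t(\Pi\rho\Pi)).
\label{monotone}
\end{align}
So $f$ is nondecreasing along a trajectory, and has a limit $f_\infty$. A limit point $\rho_\infty$ of the trajectory exists by compactness, and it obeys $f({\cal T}_t\rho_\infty)=f_\infty$ for all $t\geq0$. By (\ref{monotone}) and the claim, $\Pi\rho_\infty\Pi=0$. Hence $f_\infty=1$, which is equivalent to convergence to $|\Psi\rangle\langle\Psi|$ in trace norm. This proves the theorem.

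\section{Uniqueness of the dark resonance}
\label{app:converse}

Now let $\theta$ be arbitrary and $0<N<2M$. Suppose that $\rho$ is a steady state with finite photon number and $\langle P\rangle=0$. Then $L_x\rho=0$, and the equality in (\ref{photons}) gives $\langle\tilde a^\dagger\tilde a\rangle=0$. Thus $\rho=|\lambda\rangle\langle\lambda|\otimes\rho_{\rm at}$, where $\rho_{\rm at}$ commutes with
\begin{align}
H_{\rm at}=K+\Omega S^++\Omega^*S^--UP+\theta N_c .
\end{align}
The support $W$ of $\rho_{\rm at}$ is invariant under $H_{\rm at}$ and is annihilated by $L_x$. It is therefore annihilated by $[H_{\rm at},L_x]$.

The terms $P$ and $N_c$ contribute only multiples of $L_x$ to this commutator. The adjoint of (\ref{zx}) at $z=0$ then shows that $Z_x(0)^\dagger$ annihilates $W'=[Y(0)^\dagger]^{-1}W$. By (\ref{zz}) so does each $R_{xy}$, and hence each $\sigma_x$. Thus $W'\subset V_0$, and $N=2n$ is even. By (\ref{ronqubits}), $W'$ is symmetric under all swaps. By (\ref{similar}), $W$ is spanned by $|\Phi\rangle$.

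It follows that $H_{\rm at}|\Phi\rangle=\theta N_c|\Phi\rangle$ must be proportional to $|\Phi\rangle$. For $1\le n\le M-1$, the state $|\Phi\rangle$ has the nonzero components $(\eta^\dagger)^n|0\rangle$ and $B^\dagger(\eta^\dagger)^{n-1}|0\rangle$, whose values of $N_c$ differ. Hence $\theta=0$.

\begin{thebibliography}{99}
\bibitem{regal} C. A. Regal, M. Greiner, and D. S. Jin, Phys. Rev. Lett. \textbf{92}, 040403 (2004).
\bibitem{roux} K. Roux, H. Konishi, V. Helson, and J.-P. Brantut, Nat. Commun. \textbf{11}, 2974 (2020).
\bibitem{mivehvar} F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. \textbf{70}, 1 (2021).
\bibitem{byrnes} T. Byrnes, T. Horikiri, N. Ishida, and Y. Yamamoto, Phys. Rev. Lett. \textbf{105}, 186402 (2010).
\bibitem{kamide} K. Kamide and T. Ogawa, Phys. Rev. Lett. \textbf{105}, 056401 (2010).
\bibitem{dodel} A. Dodel, A. Pikovski, I. Ermakov, M. Narozniak, V. Ivannikov, H. Wu, and T. Byrnes, arXiv:1912.04440.
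\bibitem{hu} H. Hu and X.-J. Liu, arXiv:1910.06494.
\bibitem{nguyen} T.-H. Nguyen, M.-T. Tran, and V.-N. Phan, arXiv:2604.21244.
\bibitem{guo} Z. Guo, Y. Zhao, K. Chang, and L. Ying, arXiv:2612.42009.
\bibitem{yang} C. N. Yang, Phys. Rev. Lett. \textbf{63}, 2144 (1989).
\bibitem{diehl} S. Diehl, A. Micheli, A. Kantian, B. Kraus, H. P. B\"uchler, and P. Zoller, Nat. Phys. \textbf{4}, 878 (2008).
\bibitem{kraus} B. Kraus, H. P. B\"uchler, S. Diehl, A. Kantian, A. Micheli, and P. Zoller, Phys. Rev. A \textbf{78}, 042307 (2008).
\bibitem{zhang} X. Z. Zhang, arXiv:2602.00452.
\bibitem{huang} T.-S. Huang, A. Imamoglu, M. Hafezi, and S. Diehl, arXiv:2607.15169.
\bibitem{nakagawa} M. Nakagawa, N. Tsuji, N. Kawakami, and M. Ueda, arXiv:2103.13624.
\bibitem{sandner} R. M. Sandner, M. M\"uller, A. J. Daley, and P. Zoller, Phys. Rev. A \textbf{84}, 043825 (2011).
\bibitem{mark} D. K. Mark and O. I. Motrunich, Phys. Rev. B \textbf{102}, 075132 (2020).
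\bibitem{stannigel} K. Stannigel, P. Rabl, and P. Zoller, New J. Phys. \textbf{14}, 063014 (2012).
\bibitem{lingenfelter} A. Lingenfelter, M. Yao, A. Pocklington, Y.-X. Wang, A. Irfan, W. Pfaff, and A. A. Clerk, arXiv:2307.09482.
\bibitem{ganesh} R. Ganesh, L. Theerthagiri, and G. Baskaran, arXiv:1609.04853.
\bibitem{pitman} J. Pitman, J. Combin. Theory Ser. A \textbf{77}, 279 (1997).
\end{thebibliography}

\end{document}
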